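# POLES OF THE TRONQUÉE SOLUTIONS OF PAINLEVÉ I: EXACT MONOTONICITY AND SHARP BOUNDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The tronquée solutions of P1 are parametrized by the constant $C$ in their transseries. We relate their poles to $C$ without assuming that $C$ or the independent variable is large. Every real pole, as a function of $C\in\mathbb R$, has exactly one critical point, a nondegenerate minimum at a negative value of $C$. For every $C>0$ the summed transseries converges on the real line up to the outermost pole. For complex $C$ we obtain a sharp pole-free region and an exact equation for the first array of poles. Its correction term is the Cauchy transform of a positive measure of mass $109/120$, and this is the optimal constant in the resulting bounds. As a corollary, each pair of real eigenvalues of the PT-symmetric cubic oscillator meets exactly once.

## 1. INTRODUCTION AND NOTATIONS

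We take the first Painlevé equation in the form

$$(1.1)\qquad y''=6y^2-t$$

so that $t=-z$ in the notation of [1]. The substitution

$$(1.2)\qquad x=\frac{(24t)^{5/4}}{30},\qquad y=\sqrt{t/6}\,\Big(1-\frac4{25x^2}+h(x)\Big)$$

gives

$$(1.3)\qquad h''+\frac{h'}x=h+\frac{h^2}2+\frac{392}{625x^4}$$

The solutions that decay as $x\to+\infty$ form a family $h(x;C)$, and each is a power series in $C$ for large $x$. Costin [1, Proposition 1] proved that, for $C$ above an explicit threshold (larger than $1600$), this series converges up to the outermost real pole $x_p$, that $x_p$ increases with $C$, and that

$$(1.4)\qquad 0\le \ln(C/12)-x_p-\tfrac12\ln x_p\le-\ln\Big(1-\frac9{4x_p}\Big)$$

He also located complex poles in the limit $|C|\to\infty$.

Costin and Costin [2] extended the method to general systems. Costin, Costin and Huang [3] expanded the position of the distant poles of the first array; the number $109/120$ is a coefficient in their formula. Long, Li and Wang [11] treated real solutions with large pole data. These results are asymptotic. The closest global result is the proof of Dubrovin's conjecture by Costin, Huang and Tanveer [4], which concerns two values of $C$.

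Here we give global results for the whole family. They also settle a question about the operator $-d^2/ds^2+i(s^3+\alpha s)$. Delabaere and Trinh [5] observed that its real eigenvalues meet in pairs as $\alpha$ decreases, and Eremenko and Gabrielov [7] proved that each pair lies on one analytic curve. Uniqueness of the meeting is a hypothesis in [8], and Ramond [13, §1.4] reports that it was left open.

### 1.1. Notes on the tronquée family

We use the following known facts [1, 3, 10]. There is a *tritronquée* solution $h_0^+$ of (1.3) with $h_0^+\sim-\frac{392}{625}x^{-4}$ in closed subsectors of $-\pi/2<\arg x<3\pi/2$. It satisfies $h_0^+(-\bar x)=\overline{h_0^+(x)}$ and

$$(1.5)\qquad \Im h_0^+(x)\sim\frac\kappa2x^{-1/2}e^{-x}\quad(x\to+\infty),\qquad \kappa=\sqrt{\frac6{5\pi}}$$

By [4], the corresponding solution $y^+$ of (1.1) is analytic for $-2\pi/5<\arg t<6\pi/5$ and at $t=0$.

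For each $C\in\mathbb C$, exactly one solution satisfies

$$(1.6)\qquad h(x;C)=h_0^+(x)+(C_++o(1))\,x^{-1/2}e^{-x}\quad(x\to+\infty),\qquad C_+=C-\frac{i\kappa}2$$

We write $y(t;C)$ for the associated solution of (1.1). Then $\overline{y(\bar t;C)}=y(t;\bar C)$. The real solution $h_0=h(\cdot\,;0)$ is the balanced Borel sum, so $C$ is the constant of [1, Proposition 1 (vi)].

All solutions of (1.1) are meromorphic. Near a pole $p$,

$$(1.7)\qquad y=\frac1{(t-p)^2}+\frac p{10}(t-p)^2+\frac16(t-p)^3-\frac E{28}(t-p)^4+\cdots$$

where $E$ is free. The Wronskian of $\partial_py$ and $\partial_Ey$ is $-1/2$, so $(p,E)$ are local analytic coordinates on the space of solutions. Hence $y(t;C)$ is meromorphic in $(t,C)$, and the data $(p,E)$ of each pole are locally analytic in $C$.

### 1.2. Discussion of the method

The first ingredient is that $h_0^+$ has a Stieltjes representation. This controls the linearization of (1.3) all the way to $x=0$, and allows us to carry out the majorant induction of [1] in a whole quadrant.

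The second is the known correspondence between poles and cubic oscillators, recalled in Appendix A. Under it $C_+$ becomes a Stokes multiplier whose zeros in $E$ lie in a half-plane. Half-plane properties of such zeros underlie the reality theorems of [6, 13, 14]. We pass to the zeros of the *derivative*, by the Gauss–Lucas argument, and this determines the sign of $p''(C)$ wherever $p'(C)=0$.

## 2. MAIN RESULTS

*Notations.* Let $\mathcal Q=\{x\ne0:0\le\arg x\le\pi/2\}$ and $\xi=\xi(x)=C_+x^{-1/2}e^{-x}$. The Taylor expansions at $C=0$ and at $C_+=0$ are written

$$(2.1)\qquad y(t;C)=\sum_{k\ge0}C^ky_k(t),\qquad h(x;C)=\sum_{k\ge0}C^kx^{-k/2}e^{-kx}h_k(x)$$

$$(2.2)\qquad h(x;C)=\sum_{k\ge0}\xi^kh_k^+(x)$$

**Proposition 1** (Real poles).

*(i) The function $h_0$ has no poles on $(0,\infty)$, and $0<h_k(x)<k\,12^{1-k}$ for all $x>0$ and $k\ge1$.*

*(ii) (Exact range of monotonicity.) For $C\in\mathbb R$, the real poles of $y(\cdot\,;C)$ form an infinite sequence $p_0(C)>p_1(C)>\cdots$. Each $p_n$ is real analytic on $\mathbb R$, tends to $+\infty$ as $C\to\pm\infty$, and has exactly one critical point $C_n^*$. Moreover $C_n^*<0$, $p_n''(C_n^*)>0$ and $p_0(0)<0$. In particular, $p_n'(C)>0$ for all $n$ and all $C\ge0$.*

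*(iii) (Exact interval of convergence.) For $t>p_0(0)$, define $R=R(t)>0$ by $p_0(R)=t$. Then $y_k(t)>0$ for $k\ge1$, and*

$$(2.3)\qquad y_k(t)\sim k\,p_0'(R)^{-2}R^{-k-2}\qquad(k\to\infty)$$

*Thus, for any $C\in\mathbb C$, the first series in (2.1) converges at such a point $t$ if and only if $t>p_0(|C|)$.*

*(iv) (Sharp bounds.) Let $C>0$ and $p_0(C)>0$, and let $x_p>0$ correspond to $t=p_0(C)$. Then*

$$(2.4)\qquad 0<\ln(C/12)-x_p-\tfrac12\ln x_p<\frac{109}{120\,x_p}$$

*The constant $109/120$ cannot be lowered.*

**Proposition 2** (Complex poles). *Let $C\in\mathbb C$.*

*(i) (Pole-free region.) We have $|h_k^+|<k\,12^{1-k}$ on $\mathcal Q$ for all $k\ge1$. The series (2.2) converges to $h(x;C)$ at every $x\in\mathcal Q$ with $|\xi|<12$. Every pole in $\mathcal Q$ satisfies $|\xi|>12$.*

*(ii) (Equation of the first array.) There is a positive function $\nu$ on $\mathbb R\setminus\{0\}$, independent of $C$, with $\int\nu=109/120$ and the following property. The function*

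$$(2.5)\qquad \mu(x)=\int_{\mathbb R}\frac{\nu(s)\,ds}{x-s}\qquad(\Im x>0)$$

*extends continuously to $\mathbb R\setminus\{0\}$, and every $x\ne0$ with $0\le\arg x\le\pi$ and $\xi(x)=12e^{\mu(x)}$ is a pole of $h(\cdot\,;C)$. Furthermore,*

$$(2.6)\qquad \Re\mu(x)>0,\qquad|\mu(x)|<\frac{109}{120\,|x|}\qquad(x\in\mathcal Q)$$

*(iii) (Location of the first array.) Let $C_+\ne0$, and let $w$ be any value of $\ln(C_+/12)$ with $\Im w>\pi/2$. The equation $x+\frac12\ln x+\mu(x)=w$ has exactly one root with $\Im x>0$. This root is a pole of $h(\cdot\,;C)$, and*

$$\big|x+\tfrac12\ln x-w\big|<\frac{109}{120\,\Im x}$$

**Corollary 3.** *Let $\Gamma_n$ be the curve of the real spectral locus of $-d^2/ds^2+i(s^3+\alpha s)$ which carries, for $\alpha\geq 0$, the eigenvalues of indices $2n$ and $2n+1$. There are numbers $0>\alpha_0>\alpha_1>\cdots$ such that $\Gamma_n$ has exactly two points over each $\alpha>\alpha_n$, one over $\alpha_n$, and none over $\alpha<\alpha_n$. The fold at $\alpha_n$ is nondegenerate.*

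**Notes.** (1) Conjugation gives the analogue of Proposition 2 in the lower half-plane, with $C+i\kappa/2$ in place of $C_+$.

(2) The constants in Proposition 2 are optimal, since $x\mu(x)\to109/120$ as $x\to+\infty$.

(3) For nonreal $x\in\mathcal Q$, the radius of convergence of (2.2) in $\xi$ lies between $12$ and $12e^{\Re\mu(x)}$. We do not prove that it equals the second number, and we do not locate the later arrays.

## 3. PROOFS AND FURTHER RESULTS

We use the following form of Sturm comparison several times.

**Remark 4.** Let $A,B>0$ on $(x_1,\infty)$, and suppose that $A,A',B,B'\to0$ at infinity. If $A''/A>B''/B$, then $A'B-AB'$ increases to $0$, so $A/B$ is strictly decreasing.

### 3.1. The tritronquée on the Stokes line

Put

$$Y=1-\frac4{25x^2}+h_0^+,\qquad V=1+h_0^+-\frac1{4x^2}=Y-\frac9{100x^2}$$

and let $b(x)=\Im Y(x)$ for $x>0$.

**Lemma 5.** *On $(0,\infty)$ we have $\Re Y>0$ and $b>0$, and $x^{2/5}b$ is decreasing. For $\Im x>0$,*

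$$(3.1)\qquad Y(x)=1+\frac2\pi\int_0^\infty\frac{s\,b(s)\,ds}{s^2-x^2},\qquad h_0^+(x)=\frac2{\pi x^2}\int_0^\infty\frac{s^3b(s)\,ds}{s^2-x^2}$$

*Moreover,*

$$(3.2)\qquad \frac2\pi\int_0^\infty s\,b\,ds=\frac4{25},\qquad\frac2\pi\int_0^\infty s^3b\,ds=\frac{392}{625}$$

*Proof.* Write $y^+(t)=e^{i\pi/5}u(e^{-2\pi i/5}t)$. Then $u''=\tau-6u^2$, and $u(\tau)\sim\sqrt{\tau/6}$ for $|\arg\tau|<4\pi/5$. We apply the sliding method.

Fix $|\delta|<\pi/10$. Put $\tau=e^{i\delta}(\alpha+i\beta)$ with $\alpha\ge0$, and $v=e^{-3i\delta}u$. Then

$$(3.3)\qquad \partial_\beta^2v=-(\alpha+i\beta)+6e^{5i\delta}v^2$$

For large $\tau$ we have $|\arg v|\le\pi/4+5|\delta|/2+o(1)<\pi/2$, so the set where $\Re v\le0$ is compact.

Suppose this set has a point with $\alpha>0$, and choose one with $\alpha$ maximal. There $\Re v=0$, and this is a minimum with respect to $\beta$. But (3.3) gives
$$\partial_\beta^2\Re v=-\alpha-6\cos(5\delta)(\Im v)^2<0$$
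which is impossible. Hence $\Re v>0$ for $\alpha>0$.

On $\arg\tau=-2\pi/5$ this holds for every $|\delta|<\pi/10$, so $u\ne0$ and $|\arg u|\le\pi/5$ there. Thus $y^+\ne0$ and $0\le\arg y^+\le2\pi/5$ for $t>0$. In particular $\Re Y>0$, and
$$(\Im y^+)''=12\,\Re y^+\,\Im y^+\ge0$$
By (1.5), $\Im y^+$ is therefore positive and decreasing. It is a positive multiple of $x^{2/5}b$.

In the upper half-plane, $Y-1$ is $O(x^{-2})$ at infinity and $O(x^{-2/5})$ at zero. Also, $\Im Y$ is odd on $\mathbb R$. Cauchy's formula gives the first identity in (3.1). Letting $x\to i\infty$ gives (3.2), and the second identity follows. □

Let $Z=x^{1/4}e^{-x}$, so that $Z''/Z=1-\frac1{2x}-\frac3{16x^2}$.

**Lemma 6.** *The function $h_0$ has no poles on $(0,\infty)$. For all $x>0$,*

$$(3.4)\qquad \frac{Z''}Z<\Re V<1-\frac1{30x^2},\qquad b<\frac\kappa2x^{-1/2}e^{-x}$$

$$(3.5)\qquad -\frac2{x(x^2+2)}<\Re h_0^+<h_0<\Re h_0^++\frac1{60x^2}$$

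*Proof. Step 1. Upper bounds.* We claim that for $L>0$, $L\ne x$,

$$(3.6)\qquad \mathrm{PV}\!\int_0^L\frac{s^{3/5}\,ds}{s^2-x^2}\le\frac1{3x^2}\int_0^Ls^{3/5}\,ds$$

By scaling, take $x=1$. For $L<1$ the left side is negative. For $L>1$, put $\ell=L^{-2/5}$. The principal value over $(0,\infty)$ equals $\frac\pi2\cot\frac\pi5<\frac52$, so the left side is less than $\frac52(1-\ell)$. The right side is $\frac5{24}\ell^{-4}$. The claim follows from $\ell^4(1-\ell)\le4^4/5^5<1/12$.

By Lemma 5, $s^{2/5}b(s)$ is a superposition, with positive weights, of indicator functions of intervals $[0,L]$. So (3.1), (3.2) and (3.6) give $\Re Y\le1+\frac4{75x^2}$. This implies the upper bound for $\Re V$.

The function $B=x^{1/2}b$ solves $B''=(\Re V)B$. By Remark 4 and (1.5), $e^xB$ increases to $\kappa/2$. This gives the bound for $b$.

*Step 2. Lower bounds.* Fix $x$ and let $\rho(s)=s^3b(s)/(s+x)$. By Step 1, $e^s\rho(s)$ is increasing. Hence $\rho(2x-s)\ge(1-2(x-s))\rho(s)$ for $0<s<x$, and

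$$\mathrm{PV}\!\int_0^\infty\frac{\rho(s)\,ds}{s-x}\ge\int_0^x\frac{\rho(2x-s)-\rho(s)}{x-s}\,ds\ge-2\int_0^x\rho\,ds$$

On $(0,x)$ we have both $\rho\le s^3b/x$ and $\rho\le xsb/2$. By (3.1) and (3.2),

$$-\Re h_0^+\le\min\Big\{\frac{784}{625x^3},\ \frac4{25x}\Big\}$$

Therefore $-(x^3/2+x)\Re h_0^+\le\frac{392}{625}+\frac4{25}<1$, which is the first inequality in (3.5).

We also obtain $\Re Y>1-\frac1{2x}$ for $x\ge\frac12$. For $x<\frac12$ this holds because $\Re Y>0$. Thus $\Re V>Z''/Z$.

*Step 3. The solution $h_0$.* Let $d=h_0-\Re h_0^+$ and $D=x^{1/2}d$. Then

$$D''=(\Re V)D+\tfrac12x^{1/2}(d^2+b^2),\qquad D,D'=o(e^{-x})$$

On any half-line $[x_1,\infty)$ free of poles, $D'B-DB'$ increases to $0$. So $D/B$ decreases to $0$, and $d>0$.

If also $d\le1/(30x^2)$ on this half-line, then (3.4) and $\kappa^2<2/5$ give $D''-D\le\frac1{20}x^{-1/2}e^{-2x}$. Consequently

$$d(x)=x^{-1/2}\int_x^\infty\sinh(s-x)(D''-D)\,ds\le\frac{e^{-2x}}{60x}<\frac1{60x^2}$$

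By continuation from infinity, this bound holds for all $x>0$. □

### 3.2. Bounds for the coefficients

Let $H=e^{-x}f$ be the solution of $H''=VH$ defined on $\mathcal Q$ by

$$f(x)=1+\frac12\int_0^\infty(1-e^{-2s})\,(V(x+s)-1)\,f(x+s)\,ds$$

At infinity, $f=1+O(x^{-1})$ and $f'=O(x^{-2})$. As a function of $t$, $x^{-1/10}H$ solves the linearization of (1.1) at $y^+$, so it is analytic at $t=0$. Hence $f$ is bounded, and $f'/f=O(1/x)$ near $0$.

**Lemma 7.** *On $\mathcal Q$ we have $0<|f|<1$, and $|f|^2|x|^{-1/2}$ is nonincreasing in $\Re x$.*

*Proof.* By (3.1), $\Im V>0$ for $0\le\arg x<\pi/2$. Integrating horizontally gives

$$(3.7)\qquad \Im(\bar HH')(x)=-\int_x^{x+\infty}|H|^2\,\Im V\,ds<0$$

Thus $H\ne0$ on $\mathcal Q$. We check that on both edges of $\mathcal Q$

$$(3.8)\qquad |f|<1,\qquad\Re\Big(\frac{f'}f-\frac1{4x}\Big)\le0$$

*The real edge.* Here $|H|''=(\Re V+\theta^2)|H|$, where $\theta=-\Im(H'/H)$. By (3.4) and Remark 4, $|H|/Z$ decreases. This is the second inequality. Inserting it in (3.7), we get

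$$0<\theta\le\int_x^\infty\frac\kappa2s^{-1/2}e^{-s}\,(s/x)^{1/2}e^{-2(s-x)}\,ds=\frac\kappa6x^{-1/2}e^{-x}$$

So $\theta^2<1/(90x^2)$ and $|H|''<|H|$. By Remark 4, $|f|$ increases strictly to $1$.

*The imaginary edge.* The function $\varphi(r)=H(ir)$ solves $\varphi''+V(ir)\varphi=0$. By (3.1), $V(ir)$ is real and decreases strictly to $1$. For any real $\gamma$, let $\chi=\Re(e^{i\gamma}\varphi)$. Sonine's function $\chi^2+\chi'^2/V$ has derivative $\chi'^2(1/V)'$, so it increases strictly to $1$. Hence $|f|<1$. The Wronskian relation $\Im(\bar\varphi\varphi')=-1$ then gives $\Re(f'/f)=1-|f|^{-2}<0$.

The Phragmén–Lindelöf principle extends (3.8) to $\mathcal Q$; growth $O(1/x)$ is admissible at the vertex of a right angle. □

*Proof of Proposition 2 (i).* With $h=h_0^++x^{-1/2}HU$, equation (1.3) becomes
$$(H^2U')'=\tfrac12x^{-1/2}H^3U^2$$
We solve it by $U=\sum_{k\ge1}C_+^kU_k$, where $U_1=1$ and, with horizontal paths,

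$$(3.9)\qquad U_k(x)=\frac12\int_x^\infty\frac{ds}{H(s)^2}\int_s^\infty r^{-1/2}H(r)^3\sum_{0<j<k}U_j(r)U_{k-j}(r)\,dr$$

Let $\eta(x)=|x^{-1/2}e^{-x}|$. We show by induction that $|U_k|\le k(\eta/12)^{k-1}$.

Lemma 7 gives $|f(r)|^3/|f(s)|^2\le|r/x|^{1/2}$. Therefore, for $k\ge2$,

$$\big|H(s)^{-2}r^{-1/2}H(r)^3\big|\,\eta(r)^{k-2}\le\eta(x)^{k-1}e^{-2(r-s)-(k-1)(r-x)}$$

The double integral of the exponential is $1/(k^2-1)$, and $\sum j(k-j)=(k^3-k)/6$. This closes the induction.

It follows that $|h_k^+|\le|f|\,k\,12^{1-k}$. The series converges for $|\xi|<12$ to a solution, which is $h(x;C)$ by (1.6). In that region

$$|h-h_0^+|\le|f|\,\frac{144|\xi|}{(12-|\xi|)^2}$$

If $|\xi(x)|=12$, then $|\xi(x+\epsilon)|\le12e^{-\epsilon}$. Hence
$$\limsup_{\epsilon\downarrow0}\epsilon^2|h(x+\epsilon)|\le12|f(x)|<12$$
At a pole this limit equals $12$, so $x$ is not a pole. □

*Proof of Proposition 1 (i).* Repeat the construction on $(0,\infty)$ with $h_0$ in place of $h_0^+$. By Lemma 6 the new potential $V_0=1+h_0-1/(4x^2)$ satisfies $Z''/Z<V_0<1$.

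Let $H_0\sim e^{-x}$ be the corresponding solution. By Remark 4, $H_0/Z$ decreases on any half-line where $H_0>0$. So $H_0>0$ for all $x>0$, and Remark 4 also gives $e^xH_0<1$. These are the properties used above. The new $U_k$ are positive and nonincreasing, by (3.9). □

The same argument shows that every pole $x>0$ satisfies $|C|x^{-1/2}e^{-x}>12$. This is the lower bound in (2.4).

### 3.3. Dependence of the real poles on $C$

We now use the potential $Q(\lambda)=4\lambda^3-2p\lambda+E$, the solutions $\psi_k$, and the Stokes multipliers $\sigma_k(p,E)$ of Appendix A. The next lemma is an energy identity of the kind used in [9, 14].

**Lemma 8.** *Suppose that $\sigma_k(p,E)=0$, $|\delta-2\pi k/5|<\pi/10$, $\lambda_0^2=p/6$ and $\Re(e^{-i\delta}\lambda_0)\ge0$. Then $\Re\big(e^{-3i\delta}(E-8\lambda_0^3)\big)>0$.*

*Proof.* The solution $\psi=\psi_{k+1}$ is proportional to $\psi_{k-1}$, so it decays at both ends of the line $\lambda=\lambda_0+ie^{i\delta}s$. On this line $\psi_{ss}=-e^{2i\delta}Q\psi$, and
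$$Q=E-8\lambda_0^3-12\lambda_0e^{2i\delta}s^2-4ie^{3i\delta}s^3$$
Multiply by $e^{-5i\delta}\bar\psi$, integrate, and take real parts:

$$\cos5\delta\int|\psi_s|^2+12\Re(e^{-i\delta}\lambda_0)\int s^2|\psi|^2=\Re\big(e^{-3i\delta}(E-8\lambda_0^3)\big)\int|\psi|^2$$

The left side is positive. □

Write $\sigma=\sigma_1$, with subscripts $p,E$ for partial derivatives. For real $p$, let $E_c(p)=8(\max\{p,0\}/6)^{3/2}$.

**Lemma 9.** *Let $p$ be real.*

*(i) The zeros of $\sigma_0(p,\cdot)$ satisfy $\Re E>E_c$. Those of $\sigma(p,\cdot)$ satisfy $\Re E<E_c$ and $\Im E<0$.*

*(ii) For real $E$ we have $\sigma_E\ne0$, $\Im(\sigma_E/\sigma)<0$ and $\Im(\sigma_{EE}/\sigma_E)<0$. For $E\ge E_c$ we also have $\Re(\sigma_E/\sigma)>0$, so $|\sigma|$ increases with $E$.*

*(iii) For real $E$ we have $\Im(\sigma_p/\sigma_E)\ne0$.*

*Proof.* (i) Take $\lambda_0\in[0,\infty)\cup i[0,\infty)$. Lemma 8 with $(k,\delta)=(0,0)$ and $(1,\pi/3)$ gives the statements about $\Re E$.

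If $\sigma=0$, then $\psi_2$ is proportional to $\psi_0$. By (A.1), $\Im(\bar\psi_2\psi_2')$ then tends to $0$ at $+\infty$ and to $2$ at $-\infty$. Its derivative is $|\psi_2|^2\,\Im E$, so $\Im E<0$.

(ii) Since $\sigma$ has order $5/6$, we have $\sigma_E/\sigma=\sum_j(E-E_j)^{-1}$, summed over its infinitely many zeros. This gives both statements about $\sigma_E/\sigma$.

The imaginary part of the sum is negative whenever $\Im E\ge0$. So all zeros of $\sigma_E$ lie in $\Im E<0$. The function $\sigma_E$ also has order $5/6$, and the same argument applies to it.

(iii) Near a real point, $\sigma_1$ and $\sigma_{-1}$ are nonzero, so by (A.2) they determine all the $\sigma_k$. By fact (a) of the appendix they determine the solution (1.7), and hence $(p,E)$ locally. An injective holomorphic map between open sets of $\mathbb C^2$ has nonzero Jacobian. At a real point the Jacobian of $(\sigma_1,\sigma_{-1})$ is $2i\,\Im(\sigma_p\overline{\sigma_E})$. □

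*Proof of Proposition 1 (ii).* For $t\le-1$ a real solution satisfies $y''\ge6y^2+1$, so it cannot be regular on a half-line $(-\infty,t_1)$. Thus there are infinitely many real poles. By §3.2 they are bounded above, locally uniformly in $C$. By §1.1 they move analytically without colliding, and by symmetry they stay real. So the data $(p_n(C),E_n(C))$ are real analytic on $\mathbb R$.

By (A.3),

$$(3.10)\qquad \sigma_0(p_n,E_n)=0,\qquad\sigma(p_n,E_n)=-\frac{iC_+}\kappa=-\frac12-\frac{iC}\kappa$$

The map $C\mapsto(p_n,E_n)$ is therefore injective and proper. Its image is a whole curve of the real spectral locus, so $p_n\to+\infty$ at both ends by fact (c).

Suppose $p_n'(C)=0$. Differentiating the second equation in (3.10) once and twice gives

$$\sigma_EE_n'=-i/\kappa,\qquad\sigma_pp_n''+\sigma_{EE}E_n'^2+\sigma_EE_n''=0$$

In particular $E_n'\ne0$. Divide the last equation by $\sigma_E$ and take imaginary parts:

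$$p_n''\,\Im(\sigma_p/\sigma_E)=-E_n'^2\,\Im(\sigma_{EE}/\sigma_E)>0$$

By Lemma 9 (iii), $\Im(\sigma_p/\sigma_E)$ has constant sign on $\mathbb R^2$. So all critical points of $p_n$ are nondegenerate and of the same type. Since $p_n$ attains its minimum, this minimum is the only critical point.

At that point,
$$E_n'\,\frac{\sigma_E}\sigma=\frac1{C_+}=\frac{C+i\kappa/2}{|C_+|^2}$$
By Lemma 9 (i) and (ii), the imaginary part gives $E_n'<0$, and the real part then gives $C<0$.

Finally, $p_0(0)\le0$ by Lemma 6. Equality would give $\sigma(0,E)=-\frac12$ for some $E>0$, whereas $|\sigma(0,E)|>\sigma(0,0)>1$. □

*Proof of Corollary 3.* By facts (a) and (b), every real zero $(p,E)$ of $\sigma_0$ lies on exactly one of the curves $(p_n,E_n)$.

Fix $p>0$. The positive solution $C$ of $p_n(C)=p$ increases with $n$. By (3.10) and Lemma 9, so does the corresponding $E$. Hence the $n$th curve is $\Gamma_n$, in the scaling of fact (c). Take $\alpha_n=2^{-1/5}\min p_n$. □

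*Proof of Proposition 1 (iii). Step 1.* Let $t>p_0(0)$, and suppose that $y_k(t)>0$ for all $k\ge1$. By (ii), the meromorphic function $C\mapsto y(t;C)$ is regular on $[0,R)$ and singular at $R$. By Pringsheim's theorem its radius of convergence is $R(t)$. By (i), this applies to all $t>0$.

*Step 2. Positivity.* Consider the set of $C\ge0$ for which $\partial_Cy>0$ on $(p_0(C),\infty)$. It contains all large $C$, by Step 1.

Locally uniformly in $C\ge0$, the function $\partial_Cy$ is positive near $+\infty$. It is also positive near the pole, where it behaves like $2p_0'(C)(t-p_0)^{-3}$. Being a nonzero solution of a linear second order equation, it has no double zeros. So the set is open and closed, and it contains $0$. Thus $y_1>0$ on $(p_0(0),\infty)$.

For $k\ge2$ we have
$$(y_k'y_1-y_ky_1')'=6y_1\sum_{0<j<k}y_jy_{k-j}$$
By induction the right side is positive, so $y_k/y_1$ decreases to $0$. Hence $y_k>0$, and Step 1 applies to all $t>p_0(0)$.

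*Step 3. The circle of convergence.* Let $|C|=R(t)$ and $C\ne R$. For $t'>t$ the series converge, and

$$\Re\big(y(t';R)-y(t';C)\big)\ge(R-\Re C)\,y_1(t')$$

If both solutions had a pole at $t$, the left side would tend to $0$ as $t'\downarrow t$, by (1.7). This is impossible. So $R$ is the only singularity on the circle. It is a double pole with leading term $p_0'(R)^{-2}(C-R)^{-2}$, and (2.3) follows. □

### 3.4. Proof of Proposition 1 (iv)

Let $\Delta=\ln(C/12)-x_p-\frac12\ln x_p$. We already know that $\Delta>0$, and we now prove

$$(3.11)\qquad \Delta\le\frac{109}{120x_p}-\frac1{8x_p(x_p+2)}$$

*Step 1. A phase variable.* By (iii) and §3.2, $g=h(x;C)-h_0$ is positive with negative derivative on $(x_p,\infty)$. Define $s(x)>0$ by $g=3/\sinh^2(s/2)$, and let $q=s'>0$.

Then $s(x_p+)=0$. At infinity, $q\to1$ and $s=x+\frac12\ln x-\ln(C/12)+o(1)$. Hence

$$(3.12)\qquad \Delta=\int_{x_p}^\infty\Big(1+\frac1{2x}-q\Big)dx$$

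Introduce the following functions of $s$:

$$T=\tanh\frac s2,\qquad P=\frac gT,\qquad m=\frac{3-T^2}{2T},\qquad K=\frac{2T}5+\frac{2T^3(1+2T)}{15(1+T)^2}$$

Direct differentiation gives $g_s=-P$, $P_s=-mP$ and $K_s=2mK-1$. The function $K$ is increasing and $K\le T/2$. In particular $\frac12-K\ge\frac12e^{-s}$. Also,

$$(3.13)\qquad \int_0^\infty\Big(\frac12-K\Big)ds=\int_0^1\frac{15+33T+24T^2+8T^3}{15(1+T)^3}\,dT=\frac{47}{60}$$

Equation (1.3) becomes $q'=m(q^2-1)-q/x-Th_0$. It follows that, for any function $\phi(x)$, the quantity $W=q^2-1-2K\phi$ satisfies

$$(3.14)\qquad (xP^2W)'=-P^2\Big[(q-1)^2+2q\,(1-x\phi+xTh_0)+2K\,(x\phi)'\Big]$$

*Step 2. The upper bound.* Take $\phi=x/(x^2+2)$. By (3.5) the bracket in (3.14) is positive. Since $xP^2W\to0$ at infinity, $W>0$. In particular $q>1$, so $s\ge r:=x-x_p$.

In the rest of this step $K$ stands for $K(r)$. We have
$$q\ge\sqrt{1+2K\phi}\ge1+K\phi-\frac{K^2}{2x^2},\qquad \frac1x-\phi\le\frac2{x^3}$$
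Therefore

$$\Delta\le\int_0^\infty\Big[\frac{1/2-K}x+\frac{2K}{x^3}+\frac{K^2}{2x^2}\Big]dr$$

Integration by parts, followed by Jensen's inequality for the density $re^{-r}$, gives

$$J:=\int_0^\infty\frac{e^{-r}}{x^2}\,dr=\frac1{x_p}\int_0^\infty\frac{re^{-r}}{x_p+r}\,dr\ge\frac1{x_p(x_p+2)}$$

We estimate the three terms.

- Since $1/x=1/x_p-r/(x_px)$, the first contributes at most $\frac{47}{60x_p}-\frac J2$.
- Since $2K\le\min\{1,r/2\}$, the second contributes at most $\frac1{2x_p(x_p+2)}$.
- Since $K^2\le K/2\le\frac14(1-e^{-r})$, the third contributes at most $\frac1{8x_p}-\frac J8$.

Adding these proves (3.11).

*Step 3. Optimality.* Let $x_p\to\infty$, and take $\phi=1/x$ in (3.14). We use $dx=ds/q$, $\int_s^\infty P^2ds=KP^2$ and $h_0=O(x^{-4})$ to get

$$xW(x)\le\frac12\sup_{[x,\infty)}\frac{(q-1)^2}q+O(x^{-3})$$

So $M=\sup_{[x,\infty)}(q-1)$ satisfies $2M\le(1+M/2)/x+O(x^{-4})$. Hence $M=O(1/x)$, uniformly in $C$. It follows that $W\le O(x^{-3})$ and

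$$q\le1+\frac{K(s)}x-\frac{K(s)^2}{2x^2}+O(x^{-3})$$

Insert this in (3.12). Using $dx=(1+O(1/x_p))\,ds$, $x\le x_p+s$ and (3.13), we obtain
$$\Delta\ge\frac{47}{60x_p}+\frac1{8x_p}-O(x_p^{-2})$$
Thus $x_p\Delta\to109/120$. □

### 3.5. The first array of poles

We need a version of the transasymptotic matching of [1, 2] that is uniform in a closed half-plane.

**Lemma 10.** *Let $|x_0|$ be large, $0\le\arg x_0\le\pi$ and $|a|\le1/2$. If the solution with $\xi(x_0)=12e^a$ has a pole at $x_0$, then $a=O(1/x_0)$, uniformly in $\arg x_0$.*

*Proof.* Put $x=x_0+\zeta$ with $\zeta\in e^{i\pi/4}[L,\infty)$. On this ray, $|x|\ge c(|x_0|+|\zeta|)$ for an absolute constant $c>0$. The far end of the ray lies in the region of Proposition 2 (i). So $G=(x/x_0)^{1/2}(h-h_0^+)$ is determined by

$$G(\zeta)=12e^{a-\zeta}+\int_\zeta^\infty\sinh(\zeta'-\zeta)\Big[(V-1)G+\frac12\Big(\frac{x_0}x\Big)^{1/2}G^2\Big]d\zeta'$$

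Fix $L$ large. This equation is a contraction on a ball in the norm $\sup|e^\zeta G|$, uniformly for large $x_0$. It differs by $O(1/x_0)$ from the equation with $V$ and $x_0/x$ replaced by $1$, whose solution is $3/\sinh^2\frac{\zeta-a}2$. Therefore

$$(3.15)\qquad h(x_0+\zeta)=\frac3{\sinh^2\frac{\zeta-a}2}+O(1/x_0)$$

at $\zeta=Le^{i\pi/4}$, and likewise for the derivative. In the variable $\zeta$, equation (1.3) depends analytically on $1/x_0$. So (3.15) persists along the ray down to $|\zeta|=1$, and around that circle.

At a pole $x_*$, the principal part of $h$ is $12(x-x_*)^{-2}-\frac{12}{5x_*}(x-x_*)^{-1}$. Each pole in $|\zeta|<1$ thus contributes $12+O(1/x_0)$ to $\frac1{2\pi i}\oint\zeta h\,d\zeta$. By (3.15) there is exactly one such pole, and by hypothesis it is $\zeta=0$. Hence
$$0=\frac1{2\pi i}\oint\zeta^2h\,d\zeta=24a+O(1/x_0)\qquad\square$$

*Proof of Proposition 2 (ii). Step 1. Definition of $\mu$.* For $p>p_0(0)$, let $\mathcal E(p)=E_0(R(p))$ be the value of $E$ at the outermost pole. It is analytic near $p=0$. By fact (d), it extends to a zero of $\sigma_0(p,\cdot)$ that is continuous on the closed sector $0\le\arg p\le4\pi/5$ and analytic inside.

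By (A.3), $p$ is a pole of the solution with
$$C_+=C_+(p):=i\kappa\,\sigma(p,\mathcal E(p))$$
This function does not vanish in the sector, because $y^+$ has no poles there. For $p\ge0$ it equals $R(p)-i\kappa/2$, and there we choose its argument in $(-\pi/2,0)$.

With $x=(24p)^{5/4}/30$, define
$$\mu(x)=\ln(C_+(p)/12)-x-\tfrac12\ln x$$
Then $\xi(x)=12e^{\mu(x)}$ implies that $x$ is a pole. For $x>0$ we have $\Im\mu<0$ and

$$(3.16)\qquad \mu=\Delta+\ln\Big(1-\frac{i\kappa}{2R}\Big),\qquad\frac\kappa{2R}<\frac{x^{-1/2}e^{-x}}{24}<\frac1{8x(x+2)}$$

By §3.4, $x\mu\to109/120$ as $x\to+\infty$, and $|x\mu|<109/120$ for all $x>0$.

By Lemma 10, $|\mu|$ cannot equal $1/2$ for large $|x|$. By connectedness it stays below $1/2$. Lemma 10 then gives $\mu=O(1/x)$ at infinity in the closed upper half-plane.

*Step 2. The sign of $\Im\mu$ for $x<0$.* Here $p=\omega^2p'$ with $p'>0$ and $\omega=e^{2\pi i/5}$. Put $E'=\omega^2\mathcal E(p)$. By (A.2),

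$$\sigma_{-1}(p',E')=0,\qquad\sigma(p,\mathcal E(p))=\sigma_0(p',E')$$

Lemma 9 (i) and conjugation give $\Im E'>0$. By definition, $\Im\mu$ is the continuous argument of $\sigma_0(p',E')$ whose limit at $p'=0$ lies in $(-\pi,-\pi/2)$.

For $p'\ge0$ the zeros $e_j$ of $\sigma_0(p',\cdot)$ are real, by fact (d) and Hurwitz's theorem. They are positive by Lemma 9. Since $\sigma_0(0,0)>0$, it follows that $\sigma_0(p',0)>0$. The increment of $\arg\sigma_0(p',\cdot)$ along the segment $[0,E']$ is therefore another continuous argument of $\sigma_0(p',E')$. It equals

$$\Theta=\sum_j\arg(1-E'/e_j)<0$$

It remains to check that the two arguments agree at $p'=0$.

By Proposition 1 (iii), $R(0)$ is the smallest $|C|$ for which $t=0$ is a pole. By (3.10) and Lemma 9, $\mathcal E(0)$ is then the smallest zero of $\sigma_0(0,\cdot)$.

Let $E$ increase from $0$ to $\mathcal E(0)$. The number $\sigma_0(0,\omega^2E)=\sigma(0,E)$ has modulus greater than $1$ and decreasing argument. Its real part stays at least $-1/2$, because $1+2\Re\sigma=\sigma_0|\sigma|^2\ge0$. So it never meets the negative axis, and $\Theta\in(-\pi,0)$ at $p'=0$. The two arguments agree, and $\Im\mu=\Theta<0$.

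*Step 3. Conclusion.* Put $\nu=-\Im\mu/\pi$ on $\mathbb R\setminus\{0\}$; then $\nu>0$. Since $\mu$ is $O(1/x)$ at infinity and logarithmic at $0$, Cauchy's formula gives (2.5).

By Lindelöf's theorem, the bounded function $x\mu$ tends to $109/120$ also along $i\mathbb R^+$. Monotone convergence in
$$-r\,\Im\mu(ir)=\int\frac{r^2\,\nu(s)}{r^2+s^2}\,ds$$
gives $\int\nu=109/120$.

Thus $|x\mu|<109/120$ on both edges of $\mathcal Q$, and hence in $\mathcal Q$. Finally, $\Re\mu>0$ in $\mathcal Q$ by part (i). □

*Proof of Proposition 2 (iii).* Let $\epsilon=\Im w-\pi/2$. Since $\Im\mu<0$, the map $x\mapsto w-\frac12\ln x-\mu(x)$ sends the upper half-plane into $\Im x\ge\epsilon$. For large $M$ it preserves the compact convex set $\{\Im x\ge\epsilon,\ |x|\le M\}$, so it has a fixed point.

By the Schwarz lemma the fixed point is unique. It is a pole by (ii), and the estimate follows from (2.5). □

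## APPENDIX A. POLES AND THE CUBIC OSCILLATOR

This appendix contains only known results.

By Sibuya [15], the equation $\psi''=(4\lambda^3-2p\lambda+E)\psi$ has a unique solution $\psi_0(\lambda;p,E)$ with

$$(A.1)\qquad \psi_0\sim\lambda^{-3/4}e^{-\frac45\lambda^{5/2}+p\lambda^{1/2}},\qquad\psi_0'\sim-2\lambda^{3/2}\psi_0\qquad(|\arg\lambda|<3\pi/5)$$

It is entire in all three variables. Let $\omega=e^{2\pi i/5}$ and
$$\psi_k=e^{ik\pi/5}\psi_0(\omega^{-k}\lambda;\omega^{-2k}p,\omega^{-3k}E)$$
Then $\psi_k$ solves the same equation and decays for $|\arg\lambda-2\pi k/5|<\pi/5$. Moreover, $\psi_{k+5}=-\psi_k$, and the Wronskian of $\psi_k$ and $\psi_{k+1}$ is $4i$.

Define $\sigma_k(p,E)$ by $\psi_{k-1}+\psi_{k+1}=\sigma_k\psi_k$. These functions are entire, and of order $5/6$ in $E$ for fixed $p$ [14, 15]. They satisfy

$$(A.2)\qquad \begin{gathered}\sigma_k(p,E)=\sigma_0(\omega^{-2k}p,\omega^{-3k}E),\qquad\overline{\sigma_k(\bar p,\bar E)}=\sigma_{-k}(p,E),\\ \sigma_k\sigma_{k+1}=1+\sigma_{k+3},\qquad\sigma_{-1}\sigma_0\sigma_1=1+\sigma_1+\sigma_{-1}\end{gathered}$$

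Setting $\lambda=p=E=0$ in the definition gives $\sigma_k(0,0)=2\cos(\pi/5)$.

**(a)** (Masoero [12]; see also [11].) The Stokes multipliers of the solution (1.7), in the normalization of [10], are $s_k=-i\sigma_k(p,E)$. They determine the solution [10, §2].

**(b)** (Kapaev [10, §2.1, Theorem 2.2].) The solutions with $s_0=0$ are the $y(\cdot\,;C)$, with $\kappa s_{-1}=C+i\kappa/2$ and $s_1+s_{-1}=i$. Together with (a), this says that $(p,E)$ are the data of a pole of $y(\cdot\,;C)$ if and only if

$$(A.3)\qquad \sigma_0(p,E)=0,\qquad\sigma_1(p,E)=-iC_+/\kappa$$

**(c)** (Eremenko and Gabrielov [7, Theorem 4.1].) The equation $\sigma_0(p,E)=0$ says that $2^{-4/5}E$ is an eigenvalue of $-d^2/ds^2+i(s^3+\alpha s)$, with $\alpha=2^{-1/5}p$. Its real solutions form disjoint nonsingular analytic curves $\Gamma_n$, $n\ge0$, and $\alpha\to+\infty$ at both ends of each. Over $\alpha\ge0$, $\Gamma_n$ consists of the graphs of the eigenvalues of indices $2n$ and $2n+1$.

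**(d)** (Grecchi and Martinez [9, Theorems 2.1 and 2.2, and §6].) For $|\arg p|<4\pi/5$, the zeros of $\sigma_0(p,\cdot)$ are simple and analytic in $p$. They are real for $p>0$, and extend continuously to the rays $\arg p=\pm4\pi/5$, $p\ne0$. Explicitly, they are $8(p/6)^{3/2}+(24p)^{1/4}\Lambda$, where $\Lambda$ runs over the eigenvalues of $-d^2/ds^2+s^2+i\sqrt\beta\,s^3$ with $\beta=16(24p)^{-5/4}$.
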